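\documentstyle[prl,aps]{revtex}
\begin{document}
\title{Closed Formula for Three-Generation Solar Neutrino Probabilities\\
with Production inside the Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We have derived the three-generation MSW probabilities, averaged over the
neutrino creation radius, for a general analytic decreasing density and a source
that may overlap the resonances. With $\varepsilon$ the inverse of the central
matter potential times the solar radius, we prove that
(1) for outward propagation a closed formula, with one contour integral of the
source per resonance, has error $O(\varepsilon^2)$ uniformly in the mixing angles,
provided no exact level crossing lies at the solar center,
(2) the Parke formula misses a term of order $\varepsilon^{1/2}$, which we give
explicitly, and
(3) when the levels stay apart, as they do for the measured parameters, the
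probability at any creation point and in any direction is given to
$O(\varepsilon^4)$ by a local gradient formula.
For two generations and a linear profile this last correction is five times the
published one and has the opposite sign.

\vskip 0.3cm
\noindent
PACS numbers: 14.60.Pq; 26.65.+t; 03.65.Sq
\end{abstract}

\vskip 0.3cm
Reactor experiments, JUNO in particular, now measure $\Delta m^2_{21}$ and
$\theta_{12}$ more precisely than solar neutrinos do \cite{FIT}. The solar data
still fix the octant of $\theta_{12}$, and they test the
Mikheyev-Smirnov-Wolfenstein (MSW) effect \cite{MSW}. An analysis of these data
needs the fractions $f_a$ of the three mass states leaving the Sun, averaged over
the production region. The mass states arrive incoherently, so the daytime
probabilities are $P(\nu_e\to\nu_\beta)=\sum_a|U_{\beta a}|^2f_a$.

The standard approximation is the Parke formula \cite{PAR} and its
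three-generation extension \cite{KUO}. It projects $\nu_e$ on the matter
eigenstates, drops their interference, and applies a Landau-Zener jump to those
neutrinos that are created inside the resonance radius. Kim and Kim \cite{KIM}
stressed that this cannot be trusted when neutrinos are created in the resonant
layer itself. They integrated the three-generation equation numerically, with up
to 60 creation radii per energy and a quoted accuracy of $10^{-3}$, and estimated
$\Delta m^2_{21}$, $\theta_{12}$ and $\theta_{13}$ from the resulting rates.
Present codes are much faster \cite{NUM}, but in a non-adiabatic layer they too
integrate numerically.

Analytic work covers parts of the problem. The exact solutions for an exponential
density \cite{EXP} allow any creation point, but only that profile. Balantekin and
Beacom \cite{BB} treated two generations in a general monotonic profile using
complex turning points. Their connection formulas assume creation outside the
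resonant layer, and they drop the interference term in the source average.
De Holanda, Liao and Smirnov \cite{HLS} obtained the non-adiabatic correction at
large mixing by inserting a perturbative jump probability in the Parke formula.
We know of no formula for the source average that holds through the overlap region
with a controlled error.

In this paper, we derive such a formula. We measure distance by $x=r/R_\odot$ and
energy in units of the central matter potential
$V_c\simeq7.6\times10^{-12}$ eV. After rephasing the mass states, the evolution
equation is
\begin{equation}
i\varepsilon\psi'=H(x)\psi,\qquad H=M+V(x)\,uu^T,\qquad
\varepsilon=\frac{1}{V_cR_\odot}\simeq3.7\times10^{-5}.
\label{H}
\end{equation}
Here $u_a=|U_{ea}|$ and $M={\rm diag}(M_1,M_2,M_3)$ with $M_a=m_a^2/2EV_c$.
We label the states by increasing mass, so both mass orderings are included.
The eigenvalues of $H$ are $\lambda_1\le\lambda_2\le\lambda_3$. Their electron
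contents are $w_a=\partial\lambda_a/\partial V$, and the gaps are
$G_k=\lambda_k-\lambda_{k-1}$, $k=2,3$.

The potential $V$ and the radial source distribution $q$ are taken to be smooth
for $x\ge0$, real analytic on $(0,1)$, and zero for $x\ge1$. We require $V(0)=1$,
$V'<0$ on $(0,1)$, $\int q\,dx=1$, and $q(0)=0$. The last condition follows from
the geometric factor $r^2$. A neutrino created at $x$ moves radially outward. If
${\cal U}(x_2,x_1)$ is the evolution operator of Eq.~(\ref{H}), then
\begin{equation}
f_a=\int_0^1q(x)\,|\langle a|{\cal U}(1,x)|u\rangle|^2dx .
\end{equation}
We write $\langle w_a\rangle=\int qw_a\,dx$ for its adiabatic value.

Our first result is the following. {\it Let $(M,u)$ range over a compact set $K$
on which $M_1<M_2<M_3$ and $H(0)$ has no degenerate eigenvalue. The set may
contain arbitrarily small and vanishing mixing angles. There is a $d>0$, depending
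only on $K$, $V$ and $q$, with the following property. If $\min_xG_k<d$, let $z_k$
be the zero of $G_k^2$ with ${\rm Im}\,z_k\ge0$ nearest to the minimum, and put}
\begin{equation}
\kappa_k=\frac1{\pi\varepsilon}\,{\rm Im}\int_0^{z_k}G_k\,dx,\qquad
p_k=e^{-2\pi\kappa_k},\qquad
J_k=\int_0^{z_k}q\,(w_k-w_{k-1})\,dx,
\label{J}
\end{equation}
\begin{equation}
R_k=-p_k\,{\rm Re}\,J_k+\frac{1-p_k}{\pi}
\left[\ln\kappa_k-{\rm Re}\,\Psi(1+i\kappa_k)\right]{\rm Im}\,J_k .
\label{R}
\end{equation}
{\it Otherwise put $p_k=R_k=0$. Then, uniformly on $K$ as $\varepsilon\to0$,}
\begin{eqnarray}
f_1&=&\langle w_1\rangle-R_2-p_2R_3+O(\varepsilon^2),\nonumber\\
f_2&=&\langle w_2\rangle+R_2-(1-p_2)R_3+O(\varepsilon^2),\label{main}\\
f_3&=&\langle w_3\rangle+R_3+O(\varepsilon^2).\nonumber
\end{eqnarray}
Here $\Psi$ is the digamma function. The contours run along the real axis to
${\rm Re}\,z_k$ and then vertically to $z_k$. If $z_k$ is real, the second term of
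$R_k$ is read as zero. The integrals do not oscillate and do not depend on
$\varepsilon$. The quantity $p_k$ is the familiar Dykhne-Davis-Pechukas jump
probability \cite{DDP}. One recovers the Parke formula by ending $J_k$ at the real
resonance point and omitting the second term of $R_k$.

Our second result concerns levels that stay apart. {\it Let $V$ be any smooth
potential of compact support in three dimensions. Let $(M,u)$ range over a compact
set on which $H$ is nondegenerate for all values of $V$ that occur. A $\nu_e$
created at any point and emitted in the direction $\hat n$ leaves as $\nu_a$ with
probability}
\begin{equation}
P_a=w_a-\varepsilon^2\left[\frac{dC_a}{dV}(\hat n\cdot\nabla V)^2
+2C_a\,(\hat n\cdot\nabla)^2V\right]+O(\varepsilon^4),\qquad
C_a=\sum_{b\ne a}\frac{w_aw_b}{(\lambda_a-\lambda_b)^3},
\label{local}
\end{equation}
{\it uniformly, with all quantities taken at the creation point.} For isotropic
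emission the bracket averages to
$\frac13[(dC_a/dV)|\nabla V|^2+2C_a\nabla^2V]$. The hypothesis holds whenever the
masses are distinct and no $U_{ea}$ vanishes.

The derivation has seven steps. The idea is to treat the source as a small change
of the density, so that the average over creation points becomes the derivative of
a single evolution operator. This device is familiar from the theory of time
delays and the Larmor clock \cite{SMI}.

(i) Replace $V$ by $V+\tau q$, write ${\cal U}={\cal U}(1,0)$, and let a dot denote
$\partial_\tau$ at $\tau=0$. Duhamel's formula gives
$i\varepsilon\,\dot{\cal U}=\int q\,{\cal U}(1,x)\,uu^T\,{\cal U}(x,0)\,dx$.
Hence, exactly,
\begin{equation}
f_a=\langle a|\,i\varepsilon\,\dot{\cal U}\,{\cal U}^\dagger|a\rangle .
\label{clock}
\end{equation}
We collect the parameters in $\alpha=(M,u,\tau)$ and allow the $u_a$ to have either
sign. By compactness it suffices to work near each point $\alpha_0$ of $K$. We
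write $O_2(\varepsilon^j)$ for a quantity that is $O(\varepsilon^j)$ together with
its first two $\tau$ derivatives.

We first locate the exact crossings at $\alpha_0$. A degenerate eigenspace contains
a vector orthogonal to $u$. That vector is an eigenvector of $M$, so it is a mass
state $|k\rangle$ with $u_k=0$. Since the masses are distinct, the eigenspace is
two-dimensional and its other eigenvector $e$ has $u\cdot e\ne0$. The crossing
lies in $(0,1)$. It is transversal, because the eigenvalue of $e$ has slope
$(u\cdot e)^2V'\ne0$. It occurs at most once for each $k$, because the
characteristic polynomial on the complement of $|k\rangle$ is linear in $V$.
The interlacing $M_a\le\lambda_a\le M_{a+1}$ shows that the crossing levels are
$k-1$ and $k$. If both $k=2$ and $k=3$ cross, then $u_2=u_3=0$ and the crossings
are at $V=M_k-M_1$. Thus the $k=3$ crossing is always the inner one.

(ii) On an interval without crossings we use the standard superadiabatic frames
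\cite{SUP}. Let $Q(x)$ be a smooth real orthogonal matrix of eigenvectors. In this
basis the Hamiltonian is ${\rm diag}(\lambda_a)-i\varepsilon Q^TQ'$, and the second
term has zero diagonal. Conjugations with $\exp[(i\varepsilon)^jX_j]$, with $X_j$
real, remove the off-diagonal terms order by order. For any fixed $L$ they give a
unitary $W=Q+O(\varepsilon)$, smooth in $(x,\alpha,\varepsilon)$, with
\begin{equation}
W^\dagger(H-i\varepsilon\partial_x)W+i\varepsilon\partial_x
={\rm diag}(\Lambda_a)+O(\varepsilon^L),\qquad
\Lambda_a=\lambda_a+\varepsilon^2C_aV'^2+O(\varepsilon^4).
\label{frame}
\end{equation}
The $\varepsilon^2$ term is the second-order shift produced by
$|(Q^TQ')_{ab}|=|V'|\sqrt{w_aw_b}/|\lambda_a-\lambda_b|$. It is the cranking
inertia of nuclear physics \cite{ING}. Reversing the sign of $\varepsilon$ turns
$W$ into its complex conjugate and leaves $\Lambda_a$ unchanged. In vacuum $W=1$ up
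to signs. The evolution operator on the interval is
$W(x_2)\exp[-(i/\varepsilon)\int\Lambda\,dx]\,W(x_1)^\dagger
+O(\varepsilon^{L-1})$.

Such a frame is essentially unique. If $\tilde W$ is another one, then
$Z=W^\dagger\tilde W$ obeys
$(\Lambda_a-\tilde\Lambda_b)Z_{ab}=i\varepsilon Z_{ab}'+O(\varepsilon^L)$.
Expansion in $\varepsilon$ gives $Z_{ab}=O(\varepsilon^L)$ for $a\ne b$. So the two
frames differ only by fixed signs and by phases $O_2(\varepsilon)$. Until step
(vii) we take $L=5$.

(iii) Near a crossing point $x_0$ of $\alpha_0$ we reduce the equation to the
Landau-Zener model. Normal forms of this kind are due to Colin de Verdi\`ere
\cite{CDV}. We give a direct construction, because we need its dependence on $\tau$
and $u_k$. In this step and the next, ``analytic'' means jointly analytic in the
position and in $\alpha$.

Take as first basis vector the normalized projection of $|k\rangle$ on the two
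close levels, and as third the remaining eigenvector. In this real analytic frame
$H=(h+A_3\sigma_3+A_1\sigma_1)\oplus\ell$. When $u_k=0$ the first vector is
$|k\rangle$ and $A_1\equiv0$. At $(x_0,\alpha_0)$ we have $A_3=0$, $A_3'>0$ and
$\partial A_1/\partial u_k=V\,u\cdot e\ne0$. Therefore $A_3+iA_1$ has a simple
zero:
\[
A_3+iA_1=(t+i\eta)\,\omega,\qquad t=x-\xi .
\]
Here $\xi(\alpha)$ and $\eta(\alpha)$ are real analytic, $\omega$ is analytic and
nonzero, and $\eta$ is $u_k$ times a nonvanishing analytic function. Let $N(t)$ be
the analytic continuation of $|\omega|$ from the real axis.

We seek a variable $y$ and a constant $\gamma$ with
$\sqrt{A_3^2+A_1^2}\,dx=\sqrt{y^2+\gamma^2}\,dy$. Put
$y=\rho t+(t^2+\eta^2)Y(t)$ and $\gamma=\rho\eta$. The condition becomes
\begin{equation}
\frac{dy}{dt}\left[\rho^2+2\rho tY+(t^2+\eta^2)Y^2\right]^{1/2}=N(t).
\label{map}
\end{equation}
For $\eta=0$ and constant $N$ it is solved by $\rho=\sqrt N$, $Y=0$. The derivative
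of the left side at this solution is
\[
(\delta\rho,\delta Y)\mapsto
\rho\Big[2\,\delta\rho+\sum_{l\ge0}(l+3)\,\delta Y_l\,t^{l+1}\Big].
\]
This is an isomorphism from the space with norm
$|\delta\rho|+\sum(l+1)|\delta Y_l|$ onto the space of absolutely summable Taylor
series. Equation (\ref{map}) keeps its form when $t$, $\eta$, $y$ and $1/Y$ are
rescaled by a common factor. On a small enough disc we may therefore assume that
$N$ is close to a constant, and for $\alpha$ near $\alpha_0$ that $\eta$ is small.
The analytic implicit function theorem then gives $\rho$ and $Y$, analytic in
$\alpha$. They are real by uniqueness.

Since $y+i\gamma=(t+i\eta)[\rho+(t-i\eta)Y]$, the ratio
$(A_3+iA_1)/[y'(y+i\gamma)]$ is analytic and has modulus one on the real axis. An
analytic real rotation of the first two basis vectors, trivial when $u_k=0$, thus
turns $A_3\sigma_3+A_1\sigma_1$ into $y'(y\sigma_3+\gamma\sigma_1)$. With $y$ as the
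variable, and $h$ and $\ell$ rescaled by $dx/dy$, the Hamiltonian is
\begin{equation}
(h+y\sigma_3+\gamma\sigma_1)\oplus\ell+\varepsilon{\cal R}.
\label{first}
\end{equation}
The remainder ${\cal R}$ comes from the derivative of the real frame, so it is
analytic, Hermitian and purely imaginary.

(iv) We now remove the remainder order by order. Suppose that it is
$\varepsilon^j{\cal R}+O(\varepsilon^{j+1})$, and that $h$, $\ell$ and $\gamma$ have
been corrected at lower orders. A complex $\gamma$ stands for
${\rm Re}\,\gamma\,\sigma_1+{\rm Im}\,\gamma\,\sigma_2$. The entries of ${\cal R}$
that connect the block with the third level are removed as in step (ii), since
$\ell$ is not an eigenvalue of the block. The scalar parts are added to $h$ and
$\ell$. What remains is ${\bf r}(y)\cdot\mbox{\boldmath$\sigma$}$ in the block.

Let ${\bf B}=(\gamma,0,y)$ with the uncorrected $\gamma$. A conjugation with
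$\exp(-i\varepsilon^j{\bf X}\cdot\mbox{\boldmath$\sigma$}/2)$ subtracts
${\bf X}\times{\bf B}$ from ${\bf r}$. A substitution $y\to y-\varepsilon^jv(y)$
subtracts $(v{\bf B})'$, and also changes $h$ and $\ell$ at order $\varepsilon^j$.
A constant $(c_1,c_2,0)$ can be absorbed by adding $\varepsilon^j(c_1+ic_2)$ to
$\gamma$. With $X_3=0$ we therefore have to solve
\[
r_1=yX_2+\gamma v'+c_1,\qquad r_2=-yX_1+c_2,\qquad r_3=-\gamma X_2+(yv)' .
\]
Write $Df=[f(y)-f(0)]/y$. The first two equations give
\[
c_2=r_2(0),\quad X_1=-Dr_2,\quad c_1=r_1(0)-\gamma v'(0),\quad
X_2=Dr_1-\gamma Dv' .
\]
The third becomes $(yv)'+\gamma^2Dv'=r_3+\gamma Dr_1$. The $l$-th Taylor
coefficient of its left side is $(l+1)v_l+\gamma^2(l+2)v_{l+2}$. In the norm
$\|f\|=\sum|f_l|y_0^l$ we have $\|Dv'\|\le\|(yv)'\|/y_0^2$. So a Neumann series
solves it for $|\gamma|<y_0$, analytically in $\alpha$. After four such steps, on a
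slightly smaller disc, the remainder is $O(\varepsilon^5)$.

Two properties of this construction matter. First, at $j=1$ the matrix ${\cal R}$
is imaginary. Its scalar parts, $r_1$ and $r_3$ vanish, and so do $v$ and $c_1$.
Hence $y$, $h$ and $\ell$ change only by $O_2(\varepsilon^2)$. Second, when $u_k=0$
the first basis vector stays decoupled at every step, so that $c_1=c_2=0$. Each
$c_1$ and $c_2$ is therefore $\gamma$ times an analytic function. The corrected
coupling is $\gamma[1+i\varepsilon c+O_2(\varepsilon^2)]$ with $c$ real and
analytic. A constant rotation about the third axis, by an angle $O_2(\varepsilon)$,
replaces it by the real number $\hat\gamma=\gamma[1+O_2(\varepsilon^2)]$.

(v) We may assume $u_k\ne0$ from now on, since the case $u_k=0$ follows by
continuity. We use the exact solution of
$i\varepsilon\,d\chi/dy=(y\sigma_3+\gamma\sigma_1)\chi$ \cite{LZ}. Let $e_\pm(y)$ be
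continuous real normalized eigenvectors, and let
$\Phi(y,\gamma)=\int_0^y\sqrt{y_1^2+\gamma^2}\,dy_1$. As $y\to-\infty$ and as
$y\to+\infty$, every solution approaches a combination of
$e_\pm\exp(\mp i\Phi/\varepsilon)$. Up to fixed signs, the outgoing coefficients
are obtained from the incoming ones by
\begin{equation}
T=\left(\begin{array}{cc}\sqrt{1-p}\,e^{-i\varphi}&-\sqrt p\\
\sqrt p&\sqrt{1-p}\,e^{i\varphi}\end{array}\right),\qquad
p=e^{-2\pi\kappa},\qquad\kappa=\frac{\gamma^2}{2\varepsilon},
\label{T}
\end{equation}
where $\varphi=\pi/4+\kappa(\ln\kappa-1)+\arg\Gamma(1-i\kappa)$ is the Stokes phase.
Its derivative $\varphi'(\kappa)$ is the square bracket in Eq.~(\ref{R}). It is
$O(|\ln\kappa|)$ at small $\kappa$ and behaves as $-1/(12\kappa^2)$ at large
$\kappa$.

On half-lines where $|y|$ is bounded away from zero, step (ii) applies to this
model. All the corrections and remainders that it produces decay at least as
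$y^{-2}$. Thus $T$, taken at $\hat\gamma$, also connects the superadiabatic frames
at the two ends of our fixed window around $x_0$. The error is $O(\varepsilon^4)$
and the additional phases are $O_2(\varepsilon)$. By the uniqueness shown in step
(ii), these frames agree with the outer frames up to signs and phases
$O_2(\varepsilon)$.

At the ends of the window, $\Phi$ is an analytic function of $(y,\gamma)$ minus
$\frac12{\rm sgn}(y)\,\gamma^2\ln|\gamma|$. Because $\gamma$ is $u_k$ times a
nonvanishing analytic function, the $\tau$ derivatives of $\ln|\gamma|$ are
bounded. It follows that $\Phi=O_2(1)$. It also follows that undoing the
$O_2(\varepsilon^2)$ corrections of step (iv) changes the phases by only
$O_2(\varepsilon)$. Multiplying the pieces together, we obtain
\begin{equation}
{\cal U}=S\,W(0)^\dagger+O(\varepsilon^4),\qquad S=D_3\,T_2\,D_2\,T_3\,D_1 .
\label{S}
\end{equation}
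Here $T_k$ is the matrix (\ref{T}) acting on the levels $k$ and $k-1$, at
$\hat\kappa=\kappa[1+O_2(\varepsilon^2)]$. It is the unit matrix if that pair does
not cross at $\alpha_0$. The matrices $D_1$, $D_2$, $D_3$ are diagonal, with entries
$\pm\exp[-(i/\varepsilon)\int\lambda_a\,dx+iO_2(\varepsilon)]$. The integrals extend
over $(0,x_3^*)$, $(x_3^*,x_2^*)$ and $(x_2^*,1)$, where $x_k^*$ is the point $y=0$
of crossing $k$.

(vi) Equation (\ref{S}) can be differentiated. The first two $\tau$ derivatives of
$\ln\hat\kappa$ are bounded, and so are $(\kappa\partial_\kappa)^jT$ for $j\le2$.
The actions $\int\lambda_a\,dx$ are $O_2(1)$. Hence $F={\cal U}-SW(0)^\dagger$
satisfies $\partial_\tau^2F=O(\varepsilon^{-2})$ as well as $F=O(\varepsilon^4)$.
A difference quotient with step $\varepsilon^3$ gives $\dot F=O(\varepsilon)$. Also
$\dot W(0)=O(\varepsilon)$, because $q(0)=0$. Equation (\ref{clock}) and the
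unitarity of $S$ now give
\begin{equation}
f_a=-\varepsilon\sum_b|S_{ab}|^2\,\partial_\tau\arg S_{ab}+O(\varepsilon^2).
\label{paths}
\end{equation}
The $O_2(\varepsilon)$ phases contribute $O(\varepsilon^2)$ to this sum. So does the
difference between $\hat\kappa$ and $\kappa$. We drop both.

The point $z_k$ corresponds to $y=i|\gamma|$, and
$G_k\,dx=2\sqrt{y^2+\gamma^2}\,dy$. Therefore
\begin{equation}
I_k\equiv\int_0^{z_k}G_k\,dx=\int_0^{x_k^*}G_k\,dx+i\pi\varepsilon\kappa ,
\end{equation}
which identifies $\kappa$ with $\kappa_k$. Since $\dot\lambda_a=qw_a$ and
$G_k(z_k)=0$, we have $\dot I_k=J_k$. In particular
$\varepsilon\dot\kappa_k={\rm Im}\,J_k/\pi$.

Each nonzero entry of $S$ comes from a single path through the two crossings. We
follow that path inward from the exit state $a$ and evaluate
$-\varepsilon\,\partial_\tau\arg S_{ab}$. The action $\int_0^1\lambda_a\,dx$
contributes $\langle w_a\rangle$. Suppose that the path leaves crossing $k$ on the
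upper level. With probability $p_k$ it has jumped there. This lowers its action by
${\rm Re}\,I_k$ and contributes $-{\rm Re}\,J_k$. With probability $1-p_k$ it has
not jumped, and the Stokes phase contributes $\varphi'(\kappa_k)\,{\rm Im}\,J_k/\pi$.
The mean contribution is $R_k$. If the path leaves on the lower level, both signs
are reversed and the mean is $-R_k$.

The exit state 3 meets only the inner crossing and collects $R_3$. The exit states
2 and 1 collect $R_2$ and $-R_2$ at the outer crossing. Between the crossings they
are on level 2 with probabilities $1-p_2$ and $p_2$, respectively, and in that case
they also collect $-R_3$. This gives Eq.~(\ref{main}) near $\alpha_0$.

To finish, cover $K$ by finitely many such neighborhoods. Choose $d$ smaller than
every gap in them, except the gap of a crossing pair inside its own window. Choose
it also so small that, when $\min G_k<d$, the zero found in step (iii) is the
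nearest one. If a crossing pair has $\min G_k\ge d$, then
$\kappa_k\ge{\rm const}/\varepsilon$. Both $p_k$ and $R_k$ are then
$O(\varepsilon^2)$ and may be set to zero. This proves the first result.

(vii) For the second result, let $x$ run along the whole straight line through the
creation point, from vacuum to vacuum. Step (ii), with $L=7$, applies on the whole
line. It gives $P_a(x)=|\langle u|W(x)|a\rangle|^2+O(\varepsilon^6)$. The first term
is even in $\varepsilon$, so $P_a=w_a+\varepsilon^2P_a^{(2)}+O(\varepsilon^4)$ with a
smooth coefficient.

Now let $q$ be any smooth test function of compact support. For the whole line,
${\cal U}$ equals $\exp[-(i/\varepsilon)\int\Lambda\,dx]+O(\varepsilon^6)$ up to
signs. A difference quotient with step $\varepsilon^4$ in Eq.~(\ref{clock}) gives
\[
\int qP_a\,dx=\partial_\tau\int(\lambda_a+\varepsilon^2C_aV'^2)\,dx+O(\varepsilon^3)
=\int q\left[w_a+\varepsilon^2\Big(\frac{dC_a}{dV}V'^2-2(C_aV')'\Big)\right]dx
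+O(\varepsilon^3).
\]
Since $q$ is arbitrary, $P_a^{(2)}=-(dC_a/dV)V'^2-2C_aV''$. This proves
Eq.~(\ref{local}).

We can now measure the failure of the Parke formula. Take $u_3=0$ and $M_3>M_2+1$,
so that only one resonance is present. Put $V_r=(M_2-M_1)\cos2\theta_{12}$ and
$\delta=(M_2-M_1)\sin2\theta_{12}$. Then $G=\sqrt{(V-V_r)^2+\delta^2}$ and
$w_2-w_1=dG/dV$. Let the resonance $V=V_r$ lie at a point $x_r$ of $(0,1)$, with
slope $s=|V'(x_r)|$. Let $g(V)=q/|V'|$ be the source per unit potential. For small
$\delta$ we have $\kappa=(\delta^2/4\varepsilon s)[1+O(\delta^2)]$. The part of $J$
beyond $x_r$ is
\[
\int_0^\delta g\Big(V_r-i\sqrt{\delta^2-G^2}\Big)\,dG
=g\delta-\frac{i\pi}4g'\delta^2-\frac13g''\delta^3+O(\delta^4),
\]
with $g$ and its derivatives taken at $V_r$. Hence
\begin{equation}
f_2-f_2^{\rm Parke}=-p\,\delta\Big(g-\frac13g''\delta^2\Big)
-\frac14(1-p)\,\varphi'(\kappa)\,g'\delta^2+O(\varepsilon^2).
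\label{overlap}
\end{equation}
The leading term is $-2q(x_r)\sqrt{\varepsilon\kappa/s}\;e^{-2\pi\kappa}$, and all
the others are $O(\varepsilon)$. Its magnitude is largest at $\kappa=1/4\pi$, where
it equals $q(x_r)\sqrt{\varepsilon/\pi es}$. The Parke formula therefore errs at
order $\varepsilon^{1/2}$ wherever the source overlaps the resonance, even with the
exact jump probability.

For the round core values $q=10$, $s=4$ and $V_r=0.7$, this leading term reaches
$10^{-2}$ at $\sin^22\theta_{12}\approx10^{-4}$. That is at the edge of the region
scanned in Ref.~\cite{KIM} and ten times the accuracy quoted there. So the concern
raised in that paper was justified, and Eq.~(\ref{overlap}) supplies the missing
terms.

De Holanda, Liao and Smirnov \cite{HLS} considered two generations at large mixing.
In our notation their Eqs.~(22) and (25) read $P_2-w_2=-P_c\,(w_2-w_1)$, with
$P_c=\varepsilon^2\delta^2V'^2/4G^6$. For two generations $C_2=\delta^2/4G^5$, and
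Eq.~(\ref{local}) gives instead
\begin{equation}
P_2-w_2=5P_c\,(w_2-w_1)-\frac{\varepsilon^2\delta^2V''}{2G^5}+O(\varepsilon^4).
\label{five}
\end{equation}
Their $P_c$ is correct. The difference is the interference term that the Parke
formula drops. That term has a part which does not oscillate with the creation
point and is of the same order as $P_c$. The order of the correction is unchanged,
so their conclusion that it lies far below experimental precision stands.

Our two results can be checked against each other. For a linear profile with linear
$g$, integrating Eq.~(\ref{five}) over the source gives
$\varepsilon^2s^2g'\int C_2\,dV=\varepsilon^2s^2g'/3\delta^2$. The same value follows
from Eq.~(\ref{overlap}) with $p\to0$ and $\varphi'\to-1/(12\kappa^2)$. We collect
the accuracies in Table 1.

\begin{center}
\begin{quote}
Table 1. Order of the largest error in the mass-state fractions as
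$\varepsilon\to0$. The first three rows refer to the radial source average, with
arbitrary mixing angles. The last three refer to a fixed creation point, with
levels that stay apart.
\end{quote}
\vskip 0.3cm
\begin{tabular}{|l|l|c|}
\hline
Regime & Formula & Error\\
\hline
any mixing & adiabatic & $1$\\
any mixing & Parke \cite{PAR,KUO} & at least $\varepsilon^{1/2}$\\
any mixing & Eq.~(\ref{main}) & $O(\varepsilon^2)$\\
\hline
separated levels & adiabatic & $\varepsilon^2$\\
separated levels & Parke with the $P_c$ of Ref.~\cite{HLS} & $\varepsilon^2$\\
separated levels & Eq.~(\ref{local}) & $O(\varepsilon^4)$\\
\hline
\end{tabular}
\end{center}
\vskip 0.3cm

These results have limits. We have proved the orders of the errors but have not
evaluated their constants. Those depend on $V$, $q$ and $K$, and we do not control
them when a nearly exact crossing approaches the solar center or two masses approach
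each other. Equation (\ref{main}) is for outward radial paths. A neutrino emitted
inward can meet a non-adiabatic resonance twice, and we have covered inward paths
only when the levels stay apart. Earth regeneration must be applied to the $f_a$
separately. We have made no new fit. The small-angle solution favored in
Ref.~\cite{KIM} has since been excluded, and the best parameter values are those of
the global analyses \cite{FIT}.

In summary, we have replaced the numerical integration of the three-generation MSW
equation over creation radii by the closed formula (\ref{main}). It
(1) holds for a general analytic decreasing density,
(2) allows neutrinos to be created inside either resonance, and
(3) has a proven error $O(\varepsilon^2)$, uniform in the mixing angles under the
stated condition at the center, where the Parke formula errs at order
$\varepsilon^{1/2}$.
For the measured parameters, Eq.~(\ref{local}) gives the complete leading
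non-adiabatic correction for every creation point and direction, with error
$O(\varepsilon^4)$.

\end{document}
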